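\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\G}{\mathbb{G}_{\alpha}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Gibbs Partitions Derived From a Stable Subordinator\\
are Canonical Products and Laplace Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ho, James and Lau wrote the weights of the Gibbs partition generated by an
$\alpha$-stable subordinator, conditioned on its total mass $t$, as ratios of two Fox
$H$-functions. We remove the ratio in two ways, for every $0<\alpha<1$. First, all the
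weights are given by one canonical product over a sequence of positive numbers with gaps
larger than one. It follows that the partition is a Chinese restaurant process with
independent, identically distributed weights for the new table, and that no other
restaurant of this kind is exchangeable. Second, up to an elementary factor, each weight is
the Laplace transform in $t^{-\alpha/(1-\alpha)}$ of an infinitely divisible law with
completely monotone L\'evy density. The exponent is best possible. The proof rests on a
zero-free region for the Wright function in its argument and its index jointly. Finally, we
determine how far Pitman's Hermite formula extends. As functions of the local time
$t^{-\alpha}$, the normalized weights are entire if and only if $\alpha=1/2$, and are
Laplace transforms of positive measures if and only if $\alpha\le1/2$.
\end{abstract}

\noindent\emph{AMS subject classifications:} Primary 60G09; secondary 33E20, 60E07, 62F15.

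\noindent\emph{Keywords:} Chinese restaurant process, complete Bernstein functions,
Hermite and Wright functions, stable Poisson--Kingman partitions.

\section{Introduction}

Fix $0<\alpha<1$. Let $S_\alpha$ be the value at time one of a subordinator with Laplace
exponent $\lambda^\alpha$, and let $f_\alpha$ be its density. The jumps up to time one,
divided by $S_\alpha$, form a random probability distribution, and sampling from it
produces an exchangeable partition of $\mathbb N$. Conditioned on $S_\alpha=t$, this is the
Poisson--Kingman partition of Pitman~\cite{Pit02}, also called the
\emph{$(\alpha|t)$-partition}.

Ho, James and Lau~\cite{HJL} expressed its exchangeable partition probability function
(EPPF) as a ratio of two special functions. In this paper we show that the ratio has a
rigid positive structure. The work has two parts. In the first, $t$ is fixed and the sample
size and the number of blocks vary. This leads to a product formula and a seating rule. In
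the second, $t$ varies, and the ratio turns out to be a single Laplace transform. The known
facts about special functions that we use are collected in the appendix.

\subsection{Preliminaries}

Write $[a]_n=\Gamma(a+n)/\Gamma(a)$. By~\cite{Pit02}, the probability that the
$(\alpha|t)$-partition restricts to a given partition of $\{1,\dots,n\}$ with block sizes
$n_1,\dots,n_k$ is
\begin{equation}\label{eppf}
\G^{(n,k)}(t)\prod_{i=1}^k[1-\alpha]_{n_i-1},\qquad
\G^{(n,k)}(t)=\frac{\alpha^kt^{-n}}{\Gamma(n-k\alpha)f_\alpha(t)}
\int_0^tf_\alpha(t-v)v^{n-k\alpha-1}dv .
\end{equation}
The number of blocks $K_n$ satisfies $K_n/n^\alpha\to t^{-\alpha}$ almost surely
\cite[Proposition 13]{Pit02}. Gnedin and Pitman~\cite[Theorem 12]{GP} proved that every
exchangeable partition of $\mathbb N$ with an EPPF of the Gibbs form
$V_{n,k}\prod_i[1-\alpha]_{n_i-1}$ is a mixture of $(\alpha|t)$-partitions, the one-block
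partition and the partition into singletons.

Theorem 2.1 of~\cite{HJL} represents $\G^{(n,k)}(t)$ as a ratio of two probability
densities and as a ratio of two Fox $H$-functions. For rational $\alpha$ these become
Meijer $G$-functions \cite[Theorem 3.1]{HJL}. Up to powers of $t$, the two $H$-functions are
cases of the Wright function
\[
W(q,z)=\sum_{j=0}^\infty\frac{(-z)^j}{j!\,\Gamma(q-\alpha j)},\qquad q,z\in\mathbb C .
\]
Indeed, put
\begin{equation}\label{vars}
z=t^{-\alpha},\qquad x=(\alpha z)^{1/(1-\alpha)} .
\end{equation}
Then (\ref{eppf}), (\ref{rec}) and (\ref{RL}) give
\begin{equation}\label{ratio}
\G^{(n,k)}(t)=(\alpha z)^k\,\frac{W(n-k\alpha,z)}{W(0,z)}
=(\alpha z)^{k-1}\,\frac{W(n-k\alpha,z)}{W(1-\alpha,z)} .
\end{equation}

The sequel~\cite{HJL2} studies the numerator as a Riemann--Liouville integral and keeps
the form of a ratio. Arbel and Favaro~\cite{AF} approximate the seating probabilities of
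Gibbs partitions for large $n$. The work on $W$ closest to ours holds $q$ fixed.
Luchko~\cite{Luchko} located the large zeros of $W(q,\cdot)$, and Ferreira and
Simon~\cite{FS} studied its shape and its positive zeros. Fourati~\cite{Fourati} found an
exponential Stieltjes representation, in the variable $x$, of the stable density, which is
the case $q=0$. To control (\ref{ratio}) we have to let $q$ vary, and to let it be complex.

\subsection{Goals and Outline}

For $\alpha=1/2$ the denominator in (\ref{ratio}) can be divided out. With
$\lambda=z/\sqrt2$, Pitman~\cite{Pit02} found
\begin{equation}\label{hermite}
\mathbb G_{1/2}^{(n,k)}(t)=2^{n-k}\lambda^{k-1}h_{k+1-2n}(\lambda),\qquad
h_{-\nu}(\lambda)=\frac1{\Gamma(\nu)}\int_0^\infty y^{\nu-1}e^{-\lambda y-y^2/2}dy ,
\end{equation}
where $h_0=1$. The question that prompted~\cite{HJL} is Problem 4.3.3 of~\cite{Pit06}.
In substance it asks:
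\begin{quote}
Is there, for general $\alpha$, an entire function that plays the part of the Hermite
function $h_\nu$?
\end{quote}
The Hermite function has only real zeros as a function of $\nu$. For negative $\nu$ it is
a Laplace transform in $\lambda^2$, and also in $\lambda$. It is entire in $\lambda$. None
of these four properties can be read from a ratio. Our goal is to find the exact range of
$\alpha$ for each.

In Section~\ref{sec:product} we prove that, for all $\alpha$,
\[
\G^{(n,k)}(t)=x^{k-n}\prod_{j=1}^\infty\Big(1+\frac{n-k\alpha}{b_j}\Big)
\Big(1+\frac{1-\alpha}{b_j}\Big)^{-(n-k\alpha)/(1-\alpha)},
\]
where the numbers $b_j>0$ do not depend on $n$ or $k$. Section~\ref{sec:crp} turns this
into a Chinese restaurant description that characterizes the $(\alpha|t)$-partitions. It
also gives the probability of a new block within a factor $1+\alpha/n$, uniformly in $k$
and $t$. Section~\ref{sec:zero} contains the main analytic step, a zero-free region for $W$
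in two variables. From it we deduce in Section~\ref{sec:laplace} that, again for all
$\alpha$,
\[
\G^{(n,k)}(t)=\frac{\Gamma(1-\alpha)}{\Gamma(n-k\alpha)}\,(\alpha z)^{k-1}\,
\E\big[e^{-xY_{n-k\alpha}}\big],
\]
where $(Y_q)$ is one increasing process with independent increments.
Section~\ref{sec:hermite} shows that the last two Hermite properties hold exactly for
$\alpha\le1/2$ and for $\alpha=1/2$, respectively. Section~\ref{sec:uncond} treats
arbitrary mixing distributions.

\begin{rem}
Throughout, $t$, $z$ and $x$ are related by (\ref{vars}), and $\HH$ is the open upper
half-plane. We put $\vartheta=\pi(1-\alpha)$ and $D=\{z\neq0:0<\arg z<\vartheta\}$, so
that $z\mapsto x$ maps $D$ onto $\HH$. The symbol $G_a$ denotes a gamma$(a,1)$ variable.
\end{rem}

\section{Conditional EPPF as a canonical product}\label{sec:product}

In this section and the next, $z>0$ is fixed and we write $W(q)=W(q,z)$. Formally
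$W=e^{-zT}(1/\Gamma)$, where $TF(q)=F(q-\alpha)$. The zeros of $1/\Gamma$ are further apart
than the step of $T$. The idea of following such separated zeros through a difference
operator comes from Fisk~\cite[Chapter 8]{Fisk} and Br\"and\'en, Krasikov and
Shapiro~\cite{BKS}.

\begin{lem}\label{lem:mesh}
The zeros of $q\mapsto W(q)$ are real and simple, and any two are at least $\alpha$ apart.
\end{lem}

\begin{proof}
Let $P$ be a real polynomial of degree $d\ge1$ with zeros $r_1>\dots>r_d$ more than
$\alpha$ apart. The function $P(q-\alpha)/P(q)$ runs from $0$ to $+\infty$ on each interval
$(r_{i+1}+\alpha,r_i)$. It runs from $0$ to $1$ on $(r_1+\alpha,\infty)$, and from $1$ to
$+\infty$ on $(-\infty,r_d)$. Hence, for $c>0$ and $c\neq1$, the polynomial $(1-cT)P$ has a
zero in each of the $d-1$ bounded intervals and in one of the two unbounded ones. So it
again has degree $d$ and $d$ real zeros more than $\alpha$ apart.

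Start from $P(q)=[q]_d$. Gauss's formula $1/\Gamma(q)=\lim_d d^{-q}[q]_d/\Gamma(d)$ gives
\[
W_N(q):=\sum_{j=0}^N\binom Nj\frac{(-z/N)^j}{\Gamma(q-\alpha j)}
=\lim_{d\to\infty}\frac{d^{-q}}{\Gamma(d)}\Big(1-\frac{zd^\alpha}{N}T\Big)^N[q]_d .
\]
Also $W_N\to W$ by dominated convergence, since $\binom NjN^{-j}\le1/j!$. Both limits are
locally uniform, and $W\not\equiv0$. Two applications of Hurwitz's theorem finish the
proof.
\end{proof}

\begin{thm}\label{thm:product}
Let $0<\alpha<1$ and $t>0$.
\begin{enumerate}
\item[(i)] The zeros of $W(\cdot,z)$ are simple and form an infinite sequence
$(-b_j)_{j\ge1}$, with $b_1>0$ and $b_{j+1}-b_j>1$.
\item[(ii)] For $1\le k\le n$ and $q=n-k\alpha$,
\[
\G^{(n,k)}(t)=x^{k-n}\prod_{j=1}^\infty\Big(1+\frac q{b_j}\Big)
\Big(1+\frac{1-\alpha}{b_j}\Big)^{-q/(1-\alpha)} .
\]
\item[(iii)] The numbers $\pi_j=W(1-b_j)/W'(-b_j)$ are positive and sum to one. If
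$B_{\alpha,t}$ takes the value $b_j$ with probability $\pi_j$, then
\begin{equation}\label{stieltjes}
m(q):=\frac{W(q+1)}{W(q)}=\E\Big[\frac1{q+B_{\alpha,t}}\Big],\qquad q>0 .
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
We have $W(q)>0$ for $q\ge0$, so the zeros are negative. By Lemma~\ref{lem:growth}, $W$
has order at most one in $q$. Hadamard's theorem gives, with $c$ real,
\begin{equation}\label{hadamard}
W(q)=W(0)\,e^{cq}\prod_j(1+q/b_j)e^{-q/b_j}.
\end{equation}
By (\ref{rec}), $0<m(q)<1/q$ for $q>0$. A finite product would give $m(q)\to e^c>0$, so
there are infinitely many zeros.

For $h>0$ and $q\in\HH$, let $A_h(q)$ be the sum of the angles subtended at $q$ by the
intervals $[-b_j,-b_j+h]$. By (\ref{hadamard}), $A_h$ is a continuous argument of
$W(q-h)/W(q)$. For $h=\alpha$ the intervals have disjoint interiors, so
$0<A_\alpha\le\pi$. Therefore
\begin{equation}\label{pick}
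\frac{W(q-1)}{W(q)}=q-1+\alpha z\,\frac{W(q-\alpha)}{W(q)}
\end{equation}
has positive imaginary part on $\HH$, and $A_1$ is never a multiple of $\pi$. Since
$A_1(q)\to0$ as $q\to2$, we get $A_1<\pi$ on $\HH$. If two of the intervals
$[-b_j,-b_j+1]$ had a common interior point, $A_1$ would exceed $\pi$ near it. So all gaps
are at least one. A gap equal to one is impossible, because $W(q)=W(q-1)=0$ forces
$W(q-\alpha)=0$ by (\ref{rec}). This proves (i).

By (\ref{rec}), $W(1-\alpha)/W(0)=1/(\alpha z)=x^{-(1-\alpha)}$. Use this value to
eliminate $c$ from (\ref{hadamard}). The result is that the infinite product in (ii) equals
$x^qW(q)/W(0)$. Now (ii) follows from (\ref{ratio}), since $k(1-\alpha)-q=k-n$.

The function $m$ is holomorphic off $(-\infty,0]$ and positive on $(0,\infty)$. By
(\ref{pick}), $\Im m<0$ on $\HH$. So $m$ is a Stieltjes function. It vanishes at infinity
and is meromorphic, with poles exactly at the $-b_j$ by (i). Hence
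$m(q)=\sum_j\pi_j/(q+b_j)$, and the residues $\pi_j$ are positive. Finally, $\log W$ is
concave on $[0,\infty)$ by (\ref{hadamard}). Thus, as $q\to\infty$,
\[
0<1-qm(q)=\alpha z\,\frac{W(q+1-\alpha)}{W(q)}\le\alpha z\,m(q-1)^{1-\alpha}\to0 .
\]
It follows that $\sum_j\pi_j=\lim qm(q)=1$.
\end{proof}

\section{A Chinese restaurant with random weights}\label{sec:crp}

Let $B_2,B_3,\dots$ be independent copies of a random variable $B$ with values in
$(0,\infty)$. Customer $1$ opens a table. When $n$ customers sit at $k$ tables of sizes
$n_1,\dots,n_k$, customer $n+1$ joins table $i$ or opens a new table, with respective
probabilities
\begin{equation}\label{seating}
\frac{n_i-\alpha}{B_{n+1}+n-k\alpha}\qquad\text{and}\qquad
\frac{B_{n+1}}{B_{n+1}+n-k\alpha}.
\end{equation}
With $\alpha=0$ and $B$ constant, this would be the usual rule for the Ewens partition.

\begin{thm}\label{thm:crp}
Let $0<\alpha<1$. The partition generated by (\ref{seating}) is exchangeable if and only
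if $B\overset d=B_{\alpha,t}$ for some $t>0$. In that case it is the
$(\alpha|t)$-partition.
\end{thm}

\begin{proof}
By (\ref{eppf}) and (\ref{ratio}), in the $(\alpha|t)$-partition customer $n+1$ joins table
$i$ with probability $(n_i-\alpha)m(n-k\alpha)$. By (\ref{stieltjes}), this is the mean of
the first expression in (\ref{seating}) when $B\overset d=B_{\alpha,t}$. This proves
sufficiency.

Suppose now that the partition is exchangeable. Compute its EPPF by letting the first $k$
customers open $k$ tables. It has the Gibbs form, so the partition is one of the mixtures
of~\cite[Theorem 12]{GP}.

Let $g(q)=\E[B/(B+q)]$. Then $g$ decreases to $0$ and $qg(q)$ increases, so
$\sum_ng(n)=\infty$. Given the first $n$ seatings, a new table is opened with probability
$g(n-\alpha K_n)$, which lies between $g(n)$ and $g((1-\alpha)n)$. L\'evy's conditional
Borel--Cantelli lemma gives $K_n\sim\sum_{j<n}g(j-\alpha K_j)$ almost surely. In
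particular $K_n\to\infty$ and $K_n=o(n)$, so the two trivial partitions do not occur in
the mixture. Moreover
\[
1\le\frac{g(n-\alpha K_n)}{g(n)}\le\frac n{n-\alpha K_n}\to1,
\]
so $K_n\sim\sum_{j<n}g(j)$. The limit of $K_n/n^\alpha$ is therefore not random, and the
mixture is a single $(\alpha|t)$-partition.

Comparing seating probabilities for $k=1$ gives $\E[1/(q+B)]=m(q)$ at $q=n-\alpha$ for all
$n\ge1$. Both sides are bounded and holomorphic on $\Re q>1$, and these points violate the
Blaschke condition. So the two Stieltjes transforms coincide, and
$B\overset d=B_{\alpha,t}$.
\end{proof}

The seating probabilities can be estimated without finding any zeros.

\begin{prop}\label{prop:bounds}
Let $1\le k\le n$, $t>0$ and $q=n-k\alpha$. Let $u\in(0,1)$ be the root of
$u=\alpha z\,((1-u)/q)^{1-\alpha}$. Then the probability of a new table satisfies
\[
u\le\frac{\G^{(n+1,k+1)}(t)}{\G^{(n,k)}(t)}\le\Big(1+\frac\alpha n\Big)u .
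\]
\end{prop}

\begin{proof}
The function $W$ is log-concave on $(0,\infty)$. By H\"older's inequality and (\ref{RL}),
$\Gamma(q)W(q)=t\int_0^1f_\alpha(tv)(1-v)^{q-1}dv$ is log-convex there. Interpolating
between $q$ and $q+1$ gives, for all $q>0$,
\begin{equation}\label{twosided}
m(q)^{1-\alpha}\le\frac{W(q+1-\alpha)}{W(q)}\le\kappa_q\,m(q)^{1-\alpha},\qquad
\kappa_q=\frac{q^{1-\alpha}\Gamma(q)}{\Gamma(q+1-\alpha)}
\le\Big(1+\frac{1-\alpha}q\Big)^{\alpha}.
\end{equation}
The bound on $\kappa_q$ is Wendel's inequality~\cite{Wendel}. The probability of a new
table is $v=1-qm(q)=\alpha zW(q+1-\alpha)/W(q)$. With the decreasing function
$F(s)=\alpha z((1-s)/q)^{1-\alpha}$, (\ref{twosided}) reads $F(v)\le v\le\kappa_qF(v)$.
Hence $v\ge u$, and then $v\le\kappa_qF(u)=\kappa_qu$. Finally $q\ge n(1-\alpha)$, so
$\kappa_q\le1+\alpha/n$.
\end{proof}

For $\alpha=1/2$ and $n=1$, the lower bound is Birnbaum's inequality for the Mills
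ratio~\cite{Birnbaum}.

\section{A zero-free region in two variables}\label{sec:zero}

We now let $z$ be complex, and begin with real $q$. On the ray $\arg z=\vartheta$, one
component of $W(0,\cdot)$ has Taylor coefficients of one sign. This observation is
Fourati's~\cite{Fourati}. For $q>1$ the signs can change, and we use Descartes' rule in its
place.

\begin{lem}\label{lem:real}
If $q$ is real, $z\ne0$ and $0<\arg z\le\vartheta$, then $W(q,z)\neq0$.
\end{lem}

\begin{proof}
Put $y_j=q-\alpha j$ and
\[
J(r)=e^{i\pi q}W(q,re^{i\vartheta})=\sum_{j\ge0}\frac{r^j}{j!}\frac{e^{i\pi y_j}}{\Gamma(y_j)},
\qquad r\ge0 .
\]
The function $\sin(\pi y)/\Gamma(y)$ equals $\Gamma(1-y)\sin^2(\pi y)/\pi\ge0$ for $y<1$,
and it changes sign only at $y=1,2,\dots$. Hence $\Im J(r)>0$ when $q\le0<r$. When $q>0$,
Descartes' rule shows that $\Im J$ has at most $\lceil q\rceil-1$ positive zeros. Here and
below, zeros are counted with multiplicity.

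Assume first that $q\notin\{0,-1,-2,\dots\}$, so that $W(q,0)\ne0$. Let $Z$ be the number
of zeros of $W(q,\cdot)$ in $|\arg z|<\vartheta$, and $Z'$ the number on the ray
$\arg z=\vartheta$. Both are finite by (\ref{asym1}). Write $J=\rho e^{i\theta}$, with
$\rho$ and $\theta$ real and analytic on $[0,\infty)$ and $\theta(0)=\pi q$. The function
$\rho$ may change sign, and it has $Z'$ zeros.

Apply the argument principle to $\{|z|<R,\ |\arg z|<\vartheta\}$, indented to exclude the
zeros on the two rays. In the limit of small indentations, each ray contributes
$\theta(0)-\theta(R)-\pi Z'$. On the arc, $\arg x$ runs from $-\pi$ to $\pi$, so by
(\ref{asym1}) the arc contributes $2\pi(\frac12-q)+o(1)$. The total is $2\pi Z$. Letting
$R\to\infty$,
\begin{equation}\label{winding}
\theta(\infty)=\pi\big(\tfrac12-Z-Z'\big).
\end{equation}

Let $q>0$. Then $\theta/\pi$ takes every integer value strictly between $\frac12-Z-Z'$ and
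$q$, and there are $\lceil q\rceil-1+Z+Z'$ of these. So $\Im J=\rho\sin\theta$ has at least
$\lceil q\rceil-1+Z+2Z'$ positive zeros. This forces $Z=Z'=0$.

Let $q<0$ be non-integer. Then $\Im J>0$ on $[0,\infty)$, so $Z'=0$ and $\theta/\pi$ stays
between two consecutive integers. By (\ref{winding}), $Z=\lceil-q\rceil$. The functions
$F_s(t)=t^{s-1}W(s,t^{-\alpha})$ satisfy $F_s'=F_{s-1}$, and for $s<1$ they tend to $0$ at
both ends of $(0,\infty)$. Apply Rolle's theorem $\lceil-q\rceil$ times, starting from
$s=q+\lceil-q\rceil<1$. This shows that $F_q$ has at least $\lceil-q\rceil$ positive zeros.
So all $Z$ zeros lie on the positive axis.

Finally, let $q\in\{0,-1,\dots\}$. There is no zero on the ray, since $\Im J>0$. There is
none in $D$, by Hurwitz's theorem and the cases already treated.
\end{proof}

\begin{thm}\label{thm:zero}
Let $0<\alpha<1$, $z\neq0$ and $0<\arg z\le\pi(1-\alpha)$.
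\begin{enumerate}
\item[(i)] $W(q,z)\neq0$ whenever $\Im q\ge0$.
\item[(ii)] $\Im\big(\partial_qW(q,z)/W(q,z)\big)\le0$ for all real $q$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:real}, Hurwitz's theorem and continuity, it is enough to take $z\in D$.

(i) As $z$ moves in $D$, no zero of $W(\cdot,z)$ can cross the real axis. To keep zeros from
entering $\HH$ from infinity we use subharmonicity, a device that goes back to Hartogs. On
the sector $\Sigma=\{z\neq0:|\arg z|<\vartheta\}$ define
\[
U(z)=\max\{-\log|q+i|:\ q\in\HH,\ W(q,z)=0\}\qquad\text{for }z\in D,
\]
with $\max\emptyset=-\infty$, and put $U=-\infty$ on $\Sigma\setminus D$.

We check that $U$ is upper semicontinuous. Let $z_l\in D$ tend to $z_0\in\Sigma$, with
$U(z_l)$ bounded below. The maximizing zeros $q_l\in\HH$ are bounded, so along a subsequence
they tend to a zero $q_0$ of $W(\cdot,z_0)$. If $z_0\in D$, then $q_0\in\HH$ by
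Lemma~\ref{lem:real}, and $U(z_0)\ge-\log|q_0+i|$, as required.

The other possibility is $z_0>0$, and we show that it cannot occur. By
Theorem~\ref{thm:product}, $q_0$ would be real and simple. Near $(q_0,z_0)$ the zeros of $W$
then form the graph of a holomorphic function $q(z)$, which is real for real $z$. By
(\ref{rec}),
\[
q'(z_0)=\frac{W(q_0-\alpha,z_0)}{\partial_qW(q_0,z_0)}<0,
\]
because $W(\cdot,z_0)$ has no zero in $[q_0-\alpha,q_0)$. So $\Im q_l<0$ for large $l$, a
contradiction.

Next, let $U(z_0)>-\infty$, and let $q_0$ be a maximizing zero, of multiplicity $d$. For $z$
near $z_0$, let $q_1(z),\dots,q_d(z)$ be the zeros near $q_0$. By the Weierstrass
preparation theorem, $-d^{-1}\log|\prod_l(q_l(z)+i)|$ is harmonic. It is at most $U$, with
equality at $z_0$. Hence $U$ has the local sub-mean value property.

So $U$ is subharmonic on the connected set $\Sigma$, or identically $-\infty$. It equals
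$-\infty$ on an open subset, so $U\equiv-\infty$. This proves (i).

(ii) Fix $z_0\in D$ and put $F=W(\cdot,z_0)$. By Lemma~\ref{lem:growth} there is $C$ such
that
\begin{equation}\label{axis}
|\Gamma(i\eta)W(i\eta,z)|\le e^{C|\eta|^\alpha}\qquad
\text{for real }|\eta|\ge1\text{ and }|z|\le2|z_0| .
\end{equation}
For $\eta\ge1$, the function $H(z)=C\eta^\alpha-\log|\Gamma(i\eta)W(i\eta,z)|$ is
nonnegative and superharmonic on the disc $|z|<2|z_0|$, and $H(0)=C\eta^\alpha$. By (i) it
is harmonic on a smaller disc about $z_0$, whose radius $\delta$ does not depend on $\eta$.
The mean value properties give
\[
\pi\delta^2H(z_0)\le\iint_{|z|<2|z_0|}H\le4\pi|z_0|^2H(0).
\]
This bounds $|F(i\eta)|$ from below. Together with (\ref{axis}) at $-\eta$, it yields
$|F(-i\eta)/F(i\eta)|\le e^{C'\eta^\alpha}$ for $\eta\ge1$.

The function $\Theta(q)=\overline{F(\bar q)}/F(q)$ is holomorphic on the closed upper
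half-plane and has modulus one on $\mathbb R$. Since $F$ has order at most one, the minimum
modulus theorem gives $|\Theta|\le\exp(R^{3/2})$ on a sequence of arcs $|q|=R\to\infty$. For
$\varepsilon>0$, the function $e^{i\varepsilon q}\Theta(q)$ is bounded on the real axis and
on the positive imaginary axis. By the Phragm\'en--Lindel\"of principle it is bounded in
both quadrants, and hence by $1$ in $\HH$. Letting $\varepsilon\to0$, we get
$|F(q-i\eta)|\le|F(q+i\eta)|$ for real $q$ and $\eta>0$. Differentiating at $\eta=0$ gives
(ii).
\end{proof}

\section{Conditional EPPF as a Laplace transform}\label{sec:laplace}

\begin{thm}\label{thm:laplace}
Let $0<\alpha<1$. There is an increasing process $(Y_q)_{q\ge1-\alpha}$ with independent
increments and $Y_{1-\alpha}=0$, whose law depends only on $\alpha$, with the following
properties.
\begin{enumerate}
\item[(i)] For all $1\le k\le n$ and $t>0$,
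\[
\G^{(n,k)}(t)=\frac{\Gamma(1-\alpha)}{\Gamma(n-k\alpha)}\,(\alpha z)^{k-1}\,
\E\big[\exp\big(-(\alpha z)^{1/(1-\alpha)}\,Y_{n-k\alpha}\big)\big].
\]
\item[(ii)] For $q<q'$, the increment $Y_{q'}-Y_q$ is infinitely divisible. It has no
drift, and it has the completely monotone L\'evy density
$y\mapsto\int_0^\infty e^{-sy}\xi(s)\,ds$, where
\[
\xi(s)=\frac1\pi\arg\frac{W(q,\,e^{i\vartheta}s^{1-\alpha}/\alpha)}
{W(q',\,e^{i\vartheta}s^{1-\alpha}/\alpha)}\ge0 .
\]
The argument is the continuous one with $\xi(0)=0$.
\item[(iii)] The exponent $1/(1-\alpha)$ cannot be lowered. If $0<c<1/(1-\alpha)$ and $n$
is large enough, then $\G^{(n,1)}(t)$ is not a constant multiple of $\E[\exp(-z^cY)]$ for
any infinitely divisible $Y\ge0$ with completely monotone L\'evy density.
\end{enumerate}
\end{thm}

\begin{proof}
For $q>0$, the function $W(q,\cdot)$ is positive on $[0,\infty)$. By Lemma~\ref{lem:real}
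and conjugation, it has no zeros in $|\arg z|\le\vartheta$. Take the logarithm that is
continuous in $(q,z)$ and real for $z>0$. For $0<q<q'$ put
\[
\Phi_{q,q'}(x)=\log\frac{\Gamma(q)W(q,z)}{\Gamma(q')W(q',z)},\qquad z=x^{1-\alpha}/\alpha .
\]
This function is holomorphic on $\mathbb C\setminus(-\infty,0]$ and real on $(0,\infty)$,
and it tends to $0$ at the origin. For $x\in\HH$, Theorem~\ref{thm:zero}(ii) gives
\[
\Im\Phi_{q,q'}(x)=-\int_q^{q'}\Im\frac{\partial_sW(s,z)}{W(s,z)}\,ds\ge0 .
\]
So $\Phi_{q,q'}$ is a complete Bernstein function. By (\ref{asym1}) it grows like
$(q'-q)\log x$, so it has no drift. It extends continuously from $\HH$ to the negative
axis, and Stieltjes inversion gives
\[
\Phi_{q,q'}(x)=\int_0^\infty\frac x{x+s}\,\frac{\xi(s)}s\,ds
=\int_0^\infty(1-e^{-xy})\int_0^\infty e^{-sy}\xi(s)\,ds\,dy .
\]
These Laplace exponents are continuous in $(q,q')$ and satisfy
$\Phi_{q,q'}+\Phi_{q',q''}=\Phi_{q,q''}$. They therefore belong to the increments of an
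increasing process with independent increments. This gives (ii), and (i) follows from
(\ref{ratio}).

For (iii), put $\Psi_n(z)=\Phi_{1-\alpha,n-\alpha}(x)$. For $z\ge0$, let $P(z)\ge1$ be the
root of $P=1+\alpha zP^\alpha$. We claim that
\begin{equation}\label{limit}
\frac1n\Psi_n(n^{1-\alpha}z)\longrightarrow
\int_0^zP(v)^\alpha dv-\frac{1-\alpha}\alpha\,x,\qquad z>0 .
\end{equation}
Take $q=n-1-\alpha$. Let $p=W(q,z)/W(q+1,z)$ and $L=-\partial_z\log W(q+1,z)$. By
(\ref{rec}) and (\ref{twosided}),
\[
p=q+\alpha zL,\qquad p^\alpha\le L\le\kappa_qp^\alpha .
\]
Since $\kappa_q\to1$, at the point $z=n^{1-\alpha}v$ we have $p/n\to P(v)$ and
$n^{-\alpha}L\to P(v)^\alpha$, uniformly for bounded $v$. Integration gives the first term
of (\ref{limit}). The second term comes from (\ref{asym1}) applied to $W(1-\alpha,\cdot)$.

Suppose that the representation in (iii) held for infinitely many $n$. For these $n$,
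$\Psi_n$ would be a complete Bernstein function of $z^c$, and so would the limit in
(\ref{limit}). Then $P^\alpha$, and with it $P=1+\alpha zP^\alpha$, would continue
holomorphically to the sector $|\arg z|<\pi/c$ of the Riemann surface of the logarithm.
This sector contains the ray $\arg z=\vartheta$, on which $x<0$.

The equation $P/x=1/x+(P/x)^\alpha$ and the implicit function theorem show that, for large
$|z|$, $P/x$ is a convergent power series in $1/x$ with real coefficients. So $P$ is real
far out on the ray, and by analyticity it is real on the whole ray. But near the origin
$P=1+\alpha z+O(z^2)$, which is not real on the ray. This contradiction proves (iii).
\end{proof}

\subsection{Example: the Brownian case}

Let $\alpha=1/2$, so that $x=\lambda^2/2$. Then $W(q,z)/W(\frac12,z)$ equals
$2^{q-1/2}h_{1-2q}(\lambda)$, which is Tricomi's function with parameters
$(q-\frac12,\frac12)$ at $x$. Its Euler integral shows that
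$Y_q\overset d=G_{q-1/2}/G_{1/2}$, with independent gamma variables. The numbers $1+2b_j$ are
the zeros of $\nu\mapsto h_\nu(\lambda)$. These are the Dirichlet eigenvalues of the
Ornstein--Uhlenbeck operator $-d^2/dy^2+y\,d/dy$ on $(\lambda,\infty)$.

\section{Entire functions and Hermite integrals}\label{sec:hermite}

Formula (\ref{hermite}) is written in the variable $z$, which is the local time or
$\alpha$-diversity of the partition. We now ask what holds in that variable.

\begin{thm}\label{thm:hermite}
Let $n\ge2$ and $1\le k\le n$, and put $R(z)=(\alpha z)^{1-k}\,\G^{(n,k)}(z^{-1/\alpha})$.
\begin{enumerate}
\item[(i)] $R$ extends to an entire function if and only if $\alpha=1/2$.
\item[(ii)] $R$ is the Laplace transform of a positive measure on $[0,\infty)$ if and only
if $\alpha\le1/2$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $M=W(1-\alpha,\cdot)$ and $q=n-k\alpha>1-\alpha$, so that $R=W(q,\cdot)/M$. For
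$\alpha=1/2$ both properties are contained in (\ref{hermite}). So let $\alpha\neq1/2$.

(i) Suppose that $R$ is entire. Its order is then at most $1/(1-\alpha)$. By (\ref{asym1}),
$R\to0$ at infinity in closed subsectors of $|\arg z|<\min(3\vartheta/2,\pi)$.

If $\alpha<1/2$, the rest of the plane lies in a sector of opening less than
$\pi(1-\alpha)$. So $R$ is bounded, by the Phragm\'en--Lindel\"of principle.

If $\alpha>1/2$, then (\ref{asym2}) gives
$M(z)\sim(-z)^{-1-1/\alpha}/(\alpha\Gamma(-1/\alpha))$ in closed subsectors of
$|\arg(-z)|<\pi-3\vartheta/2$. There $W(q,\cdot)$ grows at most polynomially. Hence $R$
grows at most polynomially outside two arbitrarily thin sectors, and therefore everywhere.

In both cases $R$ is a polynomial that tends to $0$ on the positive axis. This is
impossible, since $R>0$ there.

(ii) Let $\alpha>1/2$. By (\ref{hankel}),
$\alpha M(z)=(2\pi i)^{-1}\int_{i\mathbb R}e^{u^{1/\alpha}-zu}du$ for real $z$. This is the
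density of a stable law of index $1/\alpha\in(1,2)$, so it is positive on all of $\mathbb R$
\cite{Zol}. Hence $R$ has no real pole. A finite abscissa of convergence of the Laplace
transform of a positive measure is a singular point \cite[Chapter II, Theorem 5b]{Widder}.
So if $R$ were such a transform it would be entire, contrary to (i).

Let $\alpha<1/2$, and put $\nu=(q-1+\alpha)/\alpha>0$. By (\ref{weyl}),
\[
R(z)=\frac1{\Gamma(\nu)}\int_0^\infty y^{\nu-1}\,\frac{M(z+y)}{M(z)}\,dy .
\]
By Bernstein's theorem, it is enough to show that $M(z+y)/M(z)$ is completely monotone in
$z>0$ for each $y>0$.

\emph{The case $1/3\le\alpha<1/2$.} We use the Feynman--Kac formula for the area under a
stable process; compare Letemplier and Simon~\cite{LS}. Let $\delta=1/\alpha-1\in(1,2]$.
Let $X$ be the $\delta$-stable L\'evy process without negative jumps, started at $y$, whose
generator satisfies $\mathcal Ae^{-uv}=u^\delta e^{-uv}$ for $\Re u>0$. On the Hankel
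contour we have $\Re p^\alpha>0$. So (\ref{hankel}) and (\ref{rec}) give
\[
\mathcal AM(v)=W(0,v)=\alpha vM(v),\qquad v>0,
\]
and $M$ and its derivatives are bounded on $[0,\infty)$. The first passage time $\tau$ of
$X$ below $0$ is finite, and $X_\tau=0$. By It\^o's formula,
$M(z+X_{s\wedge\tau})\exp(-\alpha\int_0^{s\wedge\tau}(z+X_r)dr)$ is a bounded martingale.
Therefore
\[
\frac{M(z+y)}{M(z)}=\E\Big[\exp\Big(-\alpha z\tau-\alpha\int_0^\tau X_r\,dr\Big)\Big],
\]
which is completely monotone in $z$.

\emph{The case $\alpha<1/3$.} Let $a=1/\alpha$, $\omega=e^{i\pi\alpha}$ and
$I(z)=\int_0^\infty e^{zu-u^a}du$. The function $I$ is entire of order $1/(1-\alpha)<3/2$.
Collapsing the contour in (\ref{hankel}) gives
\begin{equation}\label{split}
2\pi i\alpha\,M(-z)=\omega I(\omega z)-\bar\omega I(\bar\omega z).
\end{equation}
Substitute $u=x^\alpha v$ in $I$, and put $\psi(v)=v^a-av+a-1\ge0$. Since $\psi$ is convex,
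the length $\ell(s)$ of $\{v\ge0:\psi(v)\le s\}$ is concave in $s$. We obtain
\[
x^{1-\alpha}e^{-(a-1)x}I(z)=x\int_0^\infty e^{-xs}\ell'(s)\,ds
=\int_0^\infty(1-e^{-xs})\,(-d\ell'(s)),
\]
first for $x>0$ and then for $\Re x>0$. The right side has positive real part. So $I$ has no
zeros in $|\arg z|<\vartheta/2$, a sector that contains $|\arg z|\le\pi\alpha$.

Thus $Q(z)=I(\omega z)/I(\bar\omega z)$ is holomorphic on $0\le\arg z\le\pi\alpha$. On the
lower ray $|Q|=1$. On the upper ray $|Q|=|I(\omega^2r)|/I(r)<1$ for $r=|z|>0$. The minimum
modulus theorem and the Phragm\'en--Lindel\"of principle give $|Q|<1$ inside the sector. By
(\ref{split}), $M$ has no zeros with $0<|\arg(-z)|<\pi\alpha$. By Lemma~\ref{lem:real} it has
none with $|\arg z|\le\vartheta$. So its zeros are negative numbers $-z_j$. As $M$ has order
less than two, Hadamard's theorem gives, with $c$ real,
\[
\frac{M(z+y)}{M(z)}=e^{cy}\prod_j\Big(1+\frac y{z+z_j}\Big)e^{-y/z_j}.
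\]
This is a limit of products of completely monotone functions of $z$.
\end{proof}

\begin{rem}
One may ask for the least $c$ such that $R$ is a Laplace transform in $z^c$, with no
requirement of infinite divisibility. For $\alpha>1/2$, Theorems~\ref{thm:laplace}
and~\ref{thm:hermite} show that $c=1/(1-\alpha)$ works and that $c=1$ does not. We have not
determined the threshold between them.
\end{rem}

\section{Unconditional Gibbs partitions}\label{sec:uncond}

Mixing Theorems~\ref{thm:crp} and~\ref{thm:laplace} over $t$ gives the following
counterpart of \cite[Theorem 4.1]{HJL}. The mixing law need not have a density.

\begin{cor}
Let $\gamma$ be a probability measure on $(0,\infty)$, and let $S$ have law $\gamma$ and be
independent of $(Y_q)$.
\begin{enumerate}
\item[(i)] The weights $V_{n,k}=\int\G^{(n,k)}(t)\,\gamma(dt)$ are
\[
V_{n,k}=\frac{\Gamma(1-\alpha)}{\Gamma(n-k\alpha)}\,
\E\Big[(\alpha S^{-\alpha})^{k-1}
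\exp\big(-(\alpha S^{-\alpha})^{1/(1-\alpha)}\,Y_{n-k\alpha}\big)\Big].
\]
\item[(ii)] The partition with these weights is generated by (\ref{seating}) when, given
$S$, the $B_n$ are independent copies of $B_{\alpha,S}$.
\end{enumerate}
\end{cor}

\section{Appendix: Wright and Bernstein functions}

In the notation of the survey~\cite{GLM}, $W(q,z)=\phi(-\alpha,q;-z)$. Comparing
coefficients gives
\begin{equation}\label{rec}
\partial_zW(q,z)=-W(q-\alpha,z),\qquad W(q,z)=qW(q+1,z)+\alpha zW(q+1-\alpha,z).
\end{equation}
Hankel's formula for $1/\Gamma$ gives
\begin{equation}\label{hankel}
W(q,z)=\frac1{2\pi i}\int_{\mathrm{Ha}}e^{p-zp^\alpha}p^{-q}\,dp .
\end{equation}
The Laplace transform of $t^{q-1}W(q,t^{-\alpha})$ is $p^{-q}e^{-p^\alpha}$
\cite[Section 2.3]{GLM}. Hence, for $q>0$,
\begin{equation}\label{RL}
t^{-1}W(0,t^{-\alpha})=f_\alpha(t),\qquad
t^{q-1}W(q,t^{-\alpha})=\frac1{\Gamma(q)}\int_0^tf_\alpha(t-v)v^{q-1}dv .
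\end{equation}
In particular $W(q,z)>0$ for $q\ge0$ and $z>0$. Fubini's theorem in (\ref{hankel}) gives
\cite[Section 2]{FS}
\begin{equation}\label{weyl}
W(q+\alpha\nu,z)=\frac1{\Gamma(\nu)}\int_0^\infty y^{\nu-1}W(q,z+y)\,dy,\qquad\nu,z>0 .
\end{equation}

The function $W(q,\cdot)$ has order $1/(1-\alpha)$. Its asymptotics are due to
Wright~\cite{Wright}; see \cite[Theorems 2.1.3 and 2.1.5]{GLM}. For fixed real $q$, as
$z\to\infty$ in a closed subsector of $|\arg z|<\min(3\vartheta/2,\pi)$,
\begin{equation}\label{asym1}
W(q,z)=\frac{x^{1/2-q}}{\sqrt{2\pi(1-\alpha)}}\,e^{-(1-\alpha)x/\alpha}\,(1+O(1/x)).
\end{equation}
If $\alpha>1/3$ and $z\to\infty$ in a closed subsector of $|\arg(-z)|<\pi-3\vartheta/2$,
then for each $N\ge1$,
\begin{equation}\label{asym2}
W(q,z)=\sum_{j=0}^{N-1}\frac{(-z)^{(q-1-j)/\alpha}}{\alpha\,j!\,\Gamma(1+(q-1-j)/\alpha)}
+O\big(|z|^{(q-1-N)/\alpha}\big).
\end{equation}
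We also need a bound in the index.

\begin{lem}\label{lem:growth}
For every $R>0$ there is $C$ such that, for $|z|\le R$ and $q\in\mathbb C$,
\[
|W(q,z)|\le Ce^{2R|q|^\alpha}\max_{0\le s\le1}|\Gamma(q-s)|^{-1}.
\]
Consequently $W(\cdot,z)$ has order at most one. Moreover
$|\Gamma(i\eta)W(i\eta,z)|\le e^{C'|\eta|^\alpha}$ for real $|\eta|\ge1$ and $|z|\le R$.
\end{lem}

\begin{proof}
Write $\alpha j=d+s$, with $d$ an integer and $0\le s<1$. Then
\[
\frac1{\Gamma(q-\alpha j)}=\frac1{\Gamma(q-s)}\prod_{l=1}^d(q-s-l).
\]
The product has modulus at most $(|q|+j)^{\alpha j}\le2^j(|q|^{\alpha j}+j^{\alpha j})$.
Multiply by $R^j/j!$ and sum. The series $\sum_j(2R)^jj^{\alpha j}/j!$ converges because
$\alpha<1$. The two consequences follow from Stirling's formula.
\end{proof}

A \emph{complete Bernstein function} vanishing at $0$ is the Laplace exponent of an
infinitely divisible law on $[0,\infty)$ with completely monotone L\'evy density. We use
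three facts from \cite[Chapters 6 and 7]{SSV}.
\begin{itemize}
\item A real function $\Phi$ on $(0,\infty)$ with $\Phi(0+)=0$ is a complete Bernstein
function if and only if it continues holomorphically to $\mathbb C\setminus(-\infty,0]$ with
$\Im\Phi\ge0$ on $\HH$.
\item Finite pointwise limits of complete Bernstein functions are complete Bernstein
functions.
\item A positive function on $(0,\infty)$ that continues holomorphically to
$\mathbb C\setminus(-\infty,0]$, with nonpositive imaginary part on $\HH$, is a
\emph{Stieltjes function}. That is, it equals $c+\int_{[0,\infty)}(q+s)^{-1}\sigma(ds)$ with
$c\ge0$ and $\sigma$ a positive measure.
\end{itemize}

Finally, two classical results were used in the following forms. \emph{Descartes' rule}: a
nonzero real entire function has at most as many positive zeros, counted with multiplicity,
as there are sign changes in its Taylor coefficients \cite[Part V, Chapter 1]{PS}. The
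\emph{minimum modulus theorem}: if $F\not\equiv0$ is entire of order at most $\rho$ and
$\varepsilon>0$, then $|F|>\exp(-R^{\rho+\varepsilon})$ on the circle of radius $R$ about
the origin, for a sequence $R\to\infty$ \cite[Section 8.711]{Titch}.

\begin{thebibliography}{99}

\bibitem{AF} J. Arbel and S. Favaro. Approximating predictive probabilities of Gibbs-type
priors. \emph{Sankhy\=a A} 83 (2021), 496--519.

\bibitem{Birnbaum} Z. W. Birnbaum. An inequality for Mill's ratio. \emph{Ann. Math.
Statist.} 13 (1942), 245--246.

\bibitem{BKS} P. Br\"and\'en, I. Krasikov and B. Shapiro. Elements of P\'olya--Schur theory
in the finite difference setting. \emph{Proc. Amer. Math. Soc.} 144 (2016), 4831--4843.

\bibitem{FS} R. A. C. Ferreira and T. Simon. On the log-concavity of the Wright function.
\emph{Constr. Approx.} 60 (2024); arXiv:2212.07974.

\bibitem{Fisk} S. Fisk. Polynomials, roots, and interlacing. arXiv:math/0612833.

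\bibitem{Fourati} S. Fourati. $\alpha$-stable densities are hyperbolically completely
monotone for $\alpha\in\,]0,1/4]\cup[1/3,1/2]$. arXiv:1309.1045.

\bibitem{GP} A. Gnedin and J. Pitman. Exchangeable Gibbs partitions and Stirling triangles.
\emph{J. Math. Sci.} 138 (2006), 5674--5685.

\bibitem{GLM} R. Gorenflo, Yu. Luchko and F. Mainardi. Analytical properties and
applications of the Wright function. \emph{Fract. Calc. Appl. Anal.} 2 (1999), 383--414.

\bibitem{HJL} M.-W. Ho, L. F. James and J. W. Lau. Gibbs partitions (EPPF's) derived from a
stable subordinator are Fox $H$- and Meijer $G$-transforms. arXiv preprint, August 2007.

\bibitem{HJL2} M.-W. Ho, L. F. James and J. W. Lau. Gibbs partitions, Riemann--Liouville
fractional operators, Mittag-Leffler functions, and fragmentations derived from stable
subordinators. \emph{J. Appl. Probab.} 58 (2021), 314--334.

\bibitem{LS} J. Letemplier and T. Simon. The area of a spectrally positive stable process
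stopped at zero. \emph{Probab. Math. Statist.} 38 (2018), 27--37.

\bibitem{Luchko} Yu. Luchko. Asymptotics of zeros of the Wright function. \emph{Z. Anal.
Anwend.} 19 (2000), 583--595.

\bibitem{Pit02} J. Pitman. Poisson--Kingman partitions. In \emph{Statistics and Science: A
Festschrift for Terry Speed}, IMS Lecture Notes Monogr. Ser. 40 (2003), 1--34.

\bibitem{Pit06} J. Pitman. \emph{Combinatorial Stochastic Processes}. Lecture Notes in Math.
1875, Springer, 2006.

\bibitem{PS} G. P\'olya and G. Szeg\H{o}. \emph{Problems and Theorems in Analysis II}.
Springer, 1976.

\bibitem{SSV} R. L. Schilling, R. Song and Z. Vondra\v{c}ek. \emph{Bernstein Functions}, 2nd
ed. De Gruyter, 2012.

\bibitem{Titch} E. C. Titchmarsh. \emph{The Theory of Functions}, 2nd ed. Oxford University
Press, 1939.

\bibitem{Wendel} J. G. Wendel. Note on the gamma function. \emph{Amer. Math. Monthly} 55
(1948), 563--564.

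\bibitem{Widder} D. V. Widder. \emph{The Laplace Transform}. Princeton University Press,
1941.

\bibitem{Wright} E. M. Wright. The generalized Bessel function of order greater than one.
\emph{Quart. J. Math. Oxford} 11 (1940), 36--48.

\bibitem{Zol} V. M. Zolotarev. \emph{One-dimensional Stable Distributions}. American
Mathematical Society, 1986.

\end{thebibliography}
\end{document}
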